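\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\title{Kelly's lemma for partial decks of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\inj}{inj}

\begin{document}
\maketitle

\begin{abstract}
By Kelly's lemma, the deck of a graph determines how many copies of each smaller graph it contains. Groenland, Guggiari and Scott conjectured that the number of copies of a fixed graph is still determined when a bounded number of cards are missing. We prove this for planar graphs, and for every class of bounded expansion, with a linear number of missing cards. For nowhere dense classes, $n^{1-o(1)}$ cards may be missing. In a class of bounded expansion, such a partial deck even determines every property of a given quantifier rank in first-order logic with counting. We also show that a large graph with no long path is determined up to isomorphism by any $(1-\eps)n$ of its cards.
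\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. The \emph{cards} of a graph $G$ are the unlabelled graphs $G-v$ for $v\in V(G)$, and the multiset of cards is the \emph{deck} of $G$. The central problem about decks is due to Kelly~\cite{K57} and Ulam~\cite{U60}.

\begin{conjecture}[Reconstruction Conjecture]
Every graph with at least three vertices is determined up to isomorphism by its deck.
\end{conjecture}

The conjecture is unsolved, and we refer to \cite{BH77,LS16} for background. Most of the known results rest on \emph{Kelly's lemma}~\cite{K57}: if $F$ has fewer vertices than $G$, then the deck determines the number of copies of $F$ in $G$. The proof adds up the copies of $F$ over the whole deck, so it needs every card.

We say that a parameter of an $n$-vertex graph $G$ can be \emph{reconstructed with $k$ missing cards} if it takes the same value on every graph $H$ that has at least $n-k$ cards in common with $G$. No other assumption is made on $H$. Earlier work on partial decks includes the following.
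\begin{itemize}
\item Bowler, Brown, Fenner and Myrvold~\cite{BBFM11} recognised connectedness from about half of the deck, and Zwaneveld~\cite{Z23} did the same for being a tree.
\item Groenland, Guggiari and Scott~\cite{GGS21} reconstructed the number of edges of a large graph with $\frac1{20}\sqrt n$ missing cards, following Myrvold~\cite{M92} and Brown and Fenner~\cite{BF18}.
\item For graphs of average degree at most $d$, Groenland, Johnston, Kupavskii, Meeks, Scott and Tan~\cite{GJKMST} reconstructed the degree sequence with $n/(10^4d^3)$ missing cards. They also counted cliques of a fixed size with linearly many missing cards when $d$ is fixed.
\item In the other direction, Ivanov~\cite{I26} found non-isomorphic graphs that share an arbitrarily large fraction of their cards. This disproved a conjecture of Bowler, Brown and Fenner~\cite{BBF10}.
\end{itemize}

The positive results above concern particular parameters. Groenland, Guggiari and Scott proposed that Kelly's lemma itself survives the loss of cards.

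\begin{conjecture}[Groenland, Guggiari and Scott {\cite[Conjecture 3.2]{GGS21}}]
\label{conj:GGS}
For every graph $F$ and every $k\in\N$, the number of copies of $F$ in any sufficiently large graph can be reconstructed with $k$ missing cards.
\end{conjecture}

Our main result proves a strong form of Conjecture~\ref{conj:GGS} for sparse graphs. Sparsity is measured by the weak colouring numbers $\wcol_r$, which are defined in Section~\ref{sec:notation}.

\begin{theorem}
\label{thm:main}
For every $\ell\in\N$ there is a constant $C$ such that the following holds. Let $G$ be a graph on $n>\ell$ vertices with $\wcol_{4\ell^2}(G)\le w$, where $w\ge2$. Then, for every graph $F$ on at most $\ell$ vertices, the numbers of copies and of induced copies of $F$ in $G$ can be reconstructed with $n/w^C$ missing cards.
\end{theorem}

A class of graphs has \emph{bounded expansion} exactly when each $\wcol_r$ is bounded on it~\cite{Zhu09}. Examples are the planar graphs, the graphs on a fixed surface, and all classes that exclude a fixed minor or topological minor. The more general \emph{nowhere dense} classes satisfy $\wcol_r(G)\le n^{o(1)}$ for each $r$; see~\cite{NO12}. We therefore obtain the following.

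\begin{corollary}
\label{cor:classes}
Let $F$ be a graph and let $\mathcal C$ be a class of bounded expansion. There is an $\eps>0$ such that the number of copies of $F$ in any $G\in\mathcal C$ with $n>|V(F)|$ vertices can be reconstructed with $\eps n$ missing cards. If $\mathcal C$ is only assumed to be nowhere dense, then the same holds with $n^{1-o(1)}$ missing cards.
\end{corollary}

For classes of bounded expansion we can recover much more. \emph{First-order logic with counting} is first-order logic on graphs with the additional quantifiers ``there are at least $p$ vertices $x$ such that'', for all $p\in\N$. The \emph{rank} of a sentence is the nesting depth of its quantifiers. Sentences of rank $2$ describe the degree sequence, and sentences of rank $q$ determine the counts of all $q$-vertex subgraphs. Having diameter at most $j$ and having a dominating set of size $j$ are further examples of properties whose rank is bounded in terms of $j$.

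\begin{theorem}
\label{thm:logic}
For every class $\mathcal C$ of bounded expansion and every $q\in\N$ there is an $\eps>0$ such that the following holds. If $G\in\mathcal C$ has $n\ge1/\eps$ vertices and $H$ has at least $(1-\eps)n$ cards in common with $G$, then $G$ and $H$ satisfy the same sentences of rank at most $q$ in first-order logic with counting.
\end{theorem}

The case $q=2$ recovers the result of~\cite{GJKMST} on degree sequences of graphs on a surface. When there are no long paths, our argument reconstructs the whole graph.

\begin{theorem}
\label{thm:paths}
For every $d\in\N$ there is an $\eps>0$ such that every graph on $n\ge1/\eps$ vertices with no path on $d$ vertices is determined up to isomorphism by any $(1-\eps)n$ of its cards.
\end{theorem}

We do not settle Conjecture~\ref{conj:GGS} for all graphs. For cliques, however, a short separate argument proves it up to a small constant edge density.

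\begin{theorem}
\label{thm:cliques}
Let $G$ be a graph on $n\ge3$ vertices with average degree at most $d$, where $d\ge1$. Then the number of cliques of each size in $G$ can be reconstructed with $\frac1{25}\sqrt{n/d}$ missing cards.
\end{theorem}

For comparison, the bound for triangles in~\cite{GJKMST} allows a missing card only when $d=O(n^{1/3})$.

As in \cite{GGS21,GJKMST}, our proofs end by showing that some integer has absolute value less than $1$. This cannot be done directly for a subgraph count, since even in a planar graph one vertex may lie in $\Omega(n^{\ell-1})$ copies of an $\ell$-vertex graph. We instead write the count as a polynomial in statistics that change very little when a typical vertex is deleted. These statistics refer to a few important vertices, which we call hubs. Different cards may identify the hubs of $G$ with those of $H$ in different ways, and we use a Fourier argument to separate their contributions.

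We prove Theorem~\ref{thm:cliques} in Section~\ref{sec:cliques}. The hubs and the statistics are constructed in Section~\ref{sec:hubs}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:counts}, and Theorems~\ref{thm:logic} and~\ref{thm:paths} in Section~\ref{sec:logic}. Section~\ref{sec:concl} contains examples and open problems.

\subsection{Notation}
\label{sec:notation}

If $G$ and $H$ have at least $n-k$ cards in common, we fix at least $n-k$ disjoint pairs $(v,v')\in V(G)\times V(H)$ with $G-v\cong H-v'$, and call them the \emph{matched pairs}. The \emph{ball} $B_r(y;J)$ is the set of vertices at distance at most $r$ from $y$ in the graph $J$. A \emph{rule} $X$ assigns a set $X(J)\subseteq V(J)$ to every graph $J$, in such a way that every isomorphism $J\to J'$ maps $X(J)$ onto $X(J')$.

Given a linear order on $V(J)$, let $W_r(z)$ be the set of vertices $u$ for which there is a path of length at most $r$ from $z$ to $u$ whose least vertex is $u$. The \emph{weak colouring number} $\wcol_r(J)$, introduced by Kierstead and Yang~\cite{KY03}, is the minimum of $\max_z|W_r(z)|$ over all orders. It is non-decreasing in $r$ and does not increase on passing to a subgraph. Placing $v$ first shows that $\wcol_r(J)\le\wcol_r(J-v)+1$. In particular,
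\begin{equation}
\label{eq:apex}
\wcol_r(H)\le\wcol_r(G)+1\quad\text{whenever $G$ and $H$ have a common card.}
\end{equation}

In a \emph{coloured graph}, each vertex carries a finite, possibly empty, set of colours. A homomorphism of coloured graphs maps edges to edges, and maps each vertex $x$ to a vertex that has all the colours of $x$. We write $\hom(P,K)$ and $\inj(P,K)$ for the numbers of homomorphisms and injective homomorphisms from $P$ to $K$. An \emph{$r$-pattern} is a connected coloured graph of diameter at most $r$; it may have any number of vertices. Rules ignore colours.

\section{Clique counts}
\label{sec:cliques}

We reconstruct the neighbourhoods of all vertices of low degree. Working downwards from the largest type is the idea behind the counting theorem of Greenwell and Hemminger~\cite{GH73}.

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $k=\lfloor\frac1{25}\sqrt{n/d}\rfloor$ and let $H$ have at least $n-k$ cards in common with $G$. By Kelly's lemma we may assume that $k\ge1$. Put $t=\lceil2\sqrt{dn}\rceil\le3\sqrt{dn}$, so that $8kt<n$.

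The degrees in $G$ and $H$ add up to at most $2dn+2n\le t^2$, so the two graphs together have at most $t$ vertices of degree at least $t$. Hence some integer $\tau$ with $t\le\tau\le2t$ is not a degree in either graph. Call a vertex \emph{high} if its degree is at least $\tau$, and \emph{low} otherwise. Deleting a vertex from $G$ or $H$ does not change the status of any other vertex.

Since $k+t<n$, some matched pair consists of two low vertices. So the high vertices of $G$ and $H$ induce isomorphic graphs, and $G$ and $H$ have the same number $n'\ge n-t$ of low vertices. Counting the high vertices on a card now shows that low vertices are only matched to low vertices. Thus both graphs have the same number $k'\le k$ of unmatched low vertices.

The \emph{type} of a low vertex is the isomorphism class of the graph induced by its neighbours, with each neighbour marked as high or low. Let $I_\theta(J)$ be the number of low vertices of type $\theta$ in $J$. Suppose that $\Delta=I_\theta(G)-I_\theta(H)\ne0$ for some $\theta$, and choose such a $\theta$ with as many vertices as possible. Let $\lambda<2t$ be the number of low vertices in $\theta$. For $J\in\{G,H\}$ we have
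\[
\sum_{v\text{ low}}I_\theta(J-v)=(n'-1-\lambda)I_\theta(J)+\sum_{\theta'}c_{\theta'}I_{\theta'}(J),
\]
where $c_{\theta'}$ is the number of low vertices of $\theta'$ whose deletion leaves $\theta$. The last sum is the same for $G$ and $H$ by the choice of $\theta$.

When we subtract the two identities, the matched cards cancel. Each unmatched low vertex $v$ satisfies $|I_\theta(J-v)-I_\theta(J)|\le d_J(v)+1\le2t$. Hence
\[
(n'-1-\lambda-k')\,|\Delta|\le4kt.
\]
But $n'-1-\lambda-k'\ge n-3t-k>4kt$, which is a contradiction.

So $G$ and $H$ have the same multiset of types. A clique with $i\ge1$ low vertices is seen in the types of exactly these $i$ vertices, so the types determine the number of such cliques of each size. All other cliques lie in the graph induced by the high vertices.
\end{proof}

\section{Hubs and tame statistics}
\label{sec:hubs}

Deleting a small set of vertices in order to shrink all balls is a standard tool for sparse graphs; see \cite{NO12,D16}. We need such a set that can also be recognised on almost every card. With $w$ understood, we write $b_r=2(4w)^r$.

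\begin{lemma}
\label{lem:hubs}
Let $r,w,t\in\N$. Let $J_1$ and $J_2$ be graphs on at most $n$ vertices, each ordered so that all the sets $W_r(z)$ have size at most $w$. Then there is a rule $X$ such that, for every graph $J$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item every ball of radius $r$ in $J-X(J)$ has at most $b_rt$ vertices;
\item whether $y\in X(J)$ depends only on the graph induced by $B_{r^2}(y;J)$, rooted at $y$.
\end{enumerate}
Moreover, for $J\in\{J_1,J_2\}$,
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item each $y\in X(J)$ lies in $W_r(z)$ for at least $wt$ vertices $z$, and so $|X(J)|\le n/t$;
\item $X(J-v)=X(J)$ for all but at most $9n/t$ vertices $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_j=(4w)^jt$ and $\tau_0=1$. We will choose integers $\tau_1,\dots,\tau_r$ in turn, with $T_j\le\tau_j<2T_j$. Define $X_0(J)=\emptyset$ and
\[
X_j(J)=X_{j-1}(J)\cup\{y\notin X_{j-1}(J):|B_j(y;J-X_{j-1}(J))|>\tau_j\},
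\]
and set $X=X_r$. Every ball of radius $j$ in $J-X_j(J)$ has at most $\tau_j$ vertices, which gives (a). By induction, membership of $X_j$ depends only on the ball of radius $1+\dots+j$, which gives (b).

Suppose that $\tau_1,\dots,\tau_{j-1}$ have been chosen. For $J\in\{J_1,J_2\}$, let $J'=J-X_{j-1}(J)$ and let $Q(J)$ be the set of $y\in V(J')$ with $|B_j(y;J')|>T_j$. This set will contain $X_j(J)\setminus X_{j-1}(J)$. Fix $y\in Q(J)$, and for each $z\in B_j(y;J')$ fix a path of length at most $j$ from $y$ to $z$ in $J'$. Let $u$ be the least vertex on this path. If $u=y$, then $y\in W_r(z)$. Otherwise $u\in W_r(y)$ and $z\in B_{j-1}(u;J')$, and this happens for at most $w\tau_{j-1}\le T_j/2$ vertices $z$. So $y$ lies in more than $T_j/2\ge wt$ of the sets $W_r(z)$. Since $\sum_z|W_r(z)|\le wn$, this proves (c), and it also gives
\begin{equation}
\label{eq:Q}
|Q(J)|\le\frac{2wn}{T_j}\le\frac{n}{2\cdot4^{j-1}t}.
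\end{equation}

We now choose $\tau_j$. Keep $y\in Q(J)$ fixed and write $\beta=|B_j(y;J')|$. For $v\in V(J')\setminus\{y\}$, let $\delta_v=\beta-|B_j(y;J'-v)|$. A vertex can only leave the ball if $v$ is on its fixed path, so $\sum_v\delta_v\le j\beta$. Call $(y,v)$ \emph{bad} for an integer $\tau$ with $T_j\le\tau<2T_j$ if $\beta-\delta_v\le\tau<\beta$.

There are at most $4jT_j$ choices of $(v,\tau)$ for which $(y,v)$ is bad for $\tau$. Indeed, if $\beta\le4T_j$, then there are at most $\sum_v\delta_v\le4jT_j$. If $\beta>4T_j$, then a bad pair has $\delta_v>\beta/2$, and this holds for at most $2j$ vertices $v$. Averaging over the $T_j$ values of $\tau$ and using \eqref{eq:Q}, we may choose $\tau_j$ so that the two graphs together have at most
\[
4j\bigl(|Q(J_1)|+|Q(J_2)|\bigr)\le\frac{4jn}{4^{j-1}t}
\]
pairs that are bad for $\tau_j$. Summed over all $j$, this is less than $8n/t$.

Finally, suppose that $v\notin X(J)$ and that $v$ is not the second vertex of any of these bad pairs. Deleting $v$ cannot enlarge a ball, so induction on $j$ gives $X_j(J-v)=X_j(J)$ for all $j$. This proves (d).
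\end{proof}

An \emph{$R$-local statistic} is a function on coloured graphs of the form
\[
f(K)=\sum_{y\in V(K)}g(K,y),
\]
where the integer $g(K,y)$ depends only on the isomorphism class of the coloured graph induced by $B_R(y;K)$, rooted at $y$. If $u$ and $v$ are at distance more than $2R$ in $K$, then no such ball contains both of them, and so
\begin{equation}
\label{eq:additive}
f(K-v-u)-f(K-v)=f(K-u)-f(K).
\end{equation}
With $n$ understood, we call $f$ \emph{$(S,\eta)$-tame} on $K$ if $|f(K-v)-f(K)|\le S$ for all but at most $\eta n$ vertices $v$.

Homomorphism counts are local, but usually far from tame. The next lemma splits them into tame pieces. It is similar in spirit to the data structure of Dvo\v r\'ak and T\r uma~\cite{DT13}, which maintains subgraph counts in a sparse graph by updating few counters.

\begin{lemma}
\label{lem:tame}
Let $J_1$ and $J_2$ be graphs on at most $n$ vertices with $\wcol_r\le w$, and let $\mathcal K$ be the set of coloured graphs whose underlying graph is $J_1$ or $J_2$. Let $P$ be an $r$-pattern and let $0<\eta\le1$. Then $\hom(P,\cdot)$ agrees on $\mathcal K$ with a linear combination of $2r^2$-local statistics, each of which is $(100b_r/\eta^2,\eta)$-tame on every $K\in\mathcal K$.
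\end{lemma}

\begin{proof}
Let $t_0=\lceil36/\eta\rceil$ and $t_i=2^it_0$, and let $X^i$ be the rule given by Lemma~\ref{lem:hubs} for $t=t_i$. Choose $h$ with $t_h>n$, so that $X^h$ is empty on $\mathcal K$. For rules $A$ and $X$, let $N_{A,X}(K)$ be the number of homomorphisms from $P$ to $K-X(K)$ whose image meets $A(K)$. Write $V$ for the rule that selects all vertices. Telescoping the numbers $\hom(P,K-X^i(K))$ gives
\[
\hom(P,K)=N_{V,X^0}(K)+\sum_{i=0}^{h-1}\bigl(N_{X^i,X^{i+1}}(K)-N_{X^{i+1},X^i}(K)\bigr)
\]
for $K\in\mathcal K$. It is enough to treat one term $N_{A,X}$ of this sum. In each case, parts (a) and (c) of Lemma~\ref{lem:hubs} give
\begin{equation}
\label{eq:volume}
\sum_{y\in A(K)\setminus X(K)}|B_r(y;K-X(K))|\le b_rt_0n\qquad\text{for }K\in\mathcal K.
\end{equation}

Fix an order on $V(P)$. For any coloured graph $K$, charge each homomorphism counted by $N_{A,X}(K)$ to the image of the first vertex of $P$ that it maps into $A(K)$. For $j\ge1$, let $f_j(K)$ be the number of vertices that are charged exactly $j$ times. Then $N_{A,X}=\sum_jjf_j$, and only the terms with $j\le n^{|V(P)|}$ are needed on $\mathcal K$.

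Since $P$ has diameter at most $r$, a homomorphism charged to $y$ has its image in $B_r(y;K-X(K))$. The charge of $y$ thus depends only on the rooted coloured graph induced by this ball, and on which of its vertices lie in $A(K)$. By Lemma~\ref{lem:hubs}(b), each $f_j$ is therefore $(r^2+r)$-local, and so $2r^2$-local.

Now let $K\in\mathcal K$. By Lemma~\ref{lem:hubs}(d), all but at most $18n/t_0\le\eta n/2$ vertices $v$ satisfy $X(K-v)=X(K)$ and $A(K-v)=A(K)\setminus\{v\}$. For such a vertex, $|f_j(K-v)-f_j(K)|$ is at most the number of balls in \eqref{eq:volume} that contain $v$. This number exceeds $2b_rt_0/\eta$ for at most $\eta n/2$ vertices, and $2b_rt_0/\eta\le100b_r/\eta^2$.
\end{proof}

\section{Subgraph count reconstruction}
\label{sec:counts}

A tame statistic that refers to hubs takes one value for each choice of the hubs. A random card shows these values with some noise added. The following lemma will let us remove the noise.

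\begin{lemma}
\label{lem:fourier}
For every $q\in\N$ there is a $c_q>0$ such that the following holds for all $m,S\ge1$. Let $s:\Z\to\Z$ satisfy $\|s\|_1\le m$, and let $\mu$ be a probability distribution on $\Z$ with $\mu([-S,S])\ge\frac34$. If
\[
\|s*\mu\|_1\le c_q(mS)^{-(q+2)^2},
\]
then $\sum_as(a)\,p(a)=0$ for every polynomial $p$ of degree at most $q$.
\end{lemma}

\begin{proof}
Let $\delta=\|s*\mu\|_1$, and write $\widehat s(\omega)=\sum_as(a)e^{-i\omega a}$, and similarly for $\mu$. For $|\omega|\le1/S$ we have $\operatorname{Re}\widehat\mu(\omega)\ge\frac34\cos1-\frac14>\frac18$, and hence $|\widehat s(\omega)|\le8\delta$.

Fix a smooth function $\varphi:\R\to[0,1]$ that is supported on $[-1,1]$ and equals $1$ near $0$. Let
\[
\psi(x)=\frac1{2\pi}\int_\R\varphi(S\omega)e^{i\omega x}\,d\omega.
\]
This is a rapidly decreasing function whose Fourier transform equals $1$ near $0$. So $\int x^j\psi(x-a)\,dx=a^j$ for all integers $j\ge0$. By scaling, $\int|x|^{q+1}|\psi(x)|\,dx=O_q(S^{q+1})$. The function $g(x)=\sum_as(a)\psi(x-a)$ has Fourier transform $\widehat s(\omega)\varphi(S\omega)$, and therefore $|g(x)|\le3\delta$ for all $x$.

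Let $\Lambda\ge1$. The union of the real intervals $[a-\Lambda,a+\Lambda]$ with $s(a)\ne0$ has connected components of length at most $2m\Lambda$. It suffices to show that the restriction of $s$ to each component $I$ annihilates all polynomials of degree at most $q$. After a translation we may assume that $0\in I$. For $0\le j\le q$,
\begin{multline*}
\sum_{a\in I}s(a)a^j-\int_Ix^jg(x)\,dx\\
=\sum_{a\in I}s(a)\int_{\R\setminus I}x^j\psi(x-a)\,dx-\sum_{a\notin I}s(a)\int_Ix^j\psi(x-a)\,dx.
\end{multline*}
In each integral on the right with $s(a)\ne0$, we have $|x-a|\ge\Lambda$ and $|x|\le3m|x-a|$. Each of these integrals is therefore at most
\[
\int_{|u|\ge\Lambda}(3m|u|)^q|\psi(u)|\,du=O_q(m^qS^{q+1}/\Lambda)
\]
in absolute value. It follows that
\[
\Bigl|\sum_{a\in I}s(a)a^j\Bigr|\le3\delta(2m\Lambda)^{q+1}+O_q\bigl((mS)^{q+1}/\Lambda\bigr).
\]
Take $\Lambda$ to be a large constant multiple of $(mS)^{q+1}$, so that the second term is less than $\frac12$. The first term is then less than $\frac12$ if $c_q$ is small enough. The left-hand side is an integer, so it is zero.
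\end{proof}

Suppose that a set $Y\subseteq V(J)$ has been specified. For a tuple $y=(y_1,\dots,y_p)\in Y^p$, let $J_y$ be the coloured graph obtained from $J-Y$ by giving colour $i$ to the neighbours of $y_i$, for each $i$. The next lemma is the core of the argument. It applies when the balls left after deleting $Y$ are much smaller than $n/|Y|$.

\begin{lemma}
\label{lem:gap}
For all integers $p,q\ge0$ and $r\ge1$ there is a constant $C_0=C_0(p,q,r)\ge2$ such that the following holds whenever $w\ge2$, $M\ge1$ and $\gamma\le(wM)^{-C_0}$.

Let $G$ and $H$ be graphs on at most $n$ vertices with $\wcol_r\le w$. For $J\in\{G,H\}$, let $Y_J$ and $Z_J$ be disjoint sets of vertices with $|Y_J|\le M$ and $|Z_G|=|Z_H|\ge n/2$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|B_{4r^2}(v;J-Y_J)|\le\gamma n$ for all $J\in\{G,H\}$ and $v\in Z_J$;
\item there are at least $|Z_G|-\gamma n$ disjoint pairs $(v,v')\in Z_G\times Z_H$, each with an isomorphism $\sigma_v:G-v\to H-v'$ that maps $Y_G$ onto $Y_H$ and $Z_G\setminus\{v\}$ onto $Z_H\setminus\{v'\}$.
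\end{enumerate}
Let $T_G\subseteq Y_G^p$ and $T_H\subseteq Y_H^p$ be such that every isomorphism $G[Y_G]\to H[Y_H]$ maps $T_G$ onto $T_H$. Then, for all $r$-patterns $P_1,\dots,P_q$,
\[
\sum_{y\in T_G}\prod_{i=1}^q\hom(P_i,G_y)=\sum_{y\in T_H}\prod_{i=1}^q\hom(P_i,H_y).
\]
\end{lemma}

\begin{proof}
There is at least one pair in (ii), so $|T_G|=|T_H|$. This is the case $q=0$, and we now assume that $q\ge1$. Apply Lemma~\ref{lem:tame} to each $P_i$, with the graphs $G-Y_G$ and $H-Y_H$ and with $\eta=1/(8q)$. By linearity, we may replace each $\hom(P_i,\cdot)$ by one of the resulting statistics $f_i$. Since
\[
q!\,f_1\cdots f_q=\sum_{I\subseteq\{1,\dots,q\}}(-1)^{q-|I|}\Bigl(\sum_{i\in I}f_i\Bigr)^q,
\]
it is enough to prove that
\begin{equation}
\label{eq:powers}
\sum_{y\in T_G}f(G_y)^q=\sum_{y\in T_H}f(H_y)^q
\end{equation}
whenever $f$ is $2r^2$-local and is $(S,\frac18)$-tame on all the graphs $G_y$ and $H_y$, where $S=6400q^3b_r$.

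For $y\in T_J$, let $x_y=f(J_y)$, and let $\mu_y$ be the distribution of $f(J_y-u)-f(J_y)$ for a uniformly random $u\in Z_J$. As $|Z_J|\ge n/2$, we have $\mu_y([-S,S])\ge\frac34$. Form an auxiliary graph on the disjoint union of $T_G$ and $T_H$ by joining each $y\in T_G$ to $\sigma_v(y)$, for every pair $(v,v')$ in (ii). It has at most $m=2M^p$ vertices.

We claim that $\|\mu_y-\mu_{y'}\|_1\le8\gamma$ when $y'=\sigma_v(y)$. Let $\nu$ be the distribution of $f(G_y-v-u)-f(G_y-v)$ for a uniformly random $u\in Z_G\setminus\{v\}$. By \eqref{eq:additive} and (i), this difference equals $f(G_y-u)-f(G_y)$ for at least $|Z_G|-\gamma n\ge(1-2\gamma)|Z_G|$ vertices $u$. So $\|\nu-\mu_y\|_1\le4\gamma$. Now $\sigma_v$ restricts to an isomorphism of coloured graphs $G_y-v\to H_{y'}-v'$, and it maps $Z_G\setminus\{v\}$ onto $Z_H\setminus\{v'\}$. Hence the same distribution $\nu$ arises from $H_{y'}$ and $v'$, and $\|\nu-\mu_{y'}\|_1\le4\gamma$. This proves the claim.

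Fix a component $Q$ of the auxiliary graph, and let $\mu$ be one of the distributions $\mu_y$ with $y\in Q$. By the claim, $\|\mu_y-\mu\|_1\le8m\gamma$ for all $y\in Q$. Let $\chi(y)=1$ for $y\in T_G$ and $\chi(y)=-1$ for $y\in T_H$, and put
\[
s=\sum_{y\in Q}\chi(y)\mathbf 1_{x_y},
\]
where $\mathbf 1_x$ is the point mass at $x$. Note that $\mathbf 1_{x_y}*\mu_y$ is the distribution of $f(J_y-u)$ for a uniformly random $u\in Z_J$. For each pair $(v,v')$ in (ii), the map $\sigma_v$ is a bijection from $Q\cap T_G$ to $Q\cap T_H$, and $f(G_y-v)=f(H_{\sigma_v(y)}-v')$. The contributions of all these pairs cancel, and so
\[
\Bigl\|\sum_{y\in Q}\chi(y)\,\mathbf 1_{x_y}*\mu_y\Bigr\|_1\le2m\gamma.
\]
It follows that $\|s*\mu\|_1\le2m\gamma+8m^2\gamma\le10m^2\gamma$.

Both $m$ and $S$ are bounded by powers of $wM$ with exponents depending only on $p$, $q$ and $r$. So Lemma~\ref{lem:fourier} applies if $C_0$ is large enough, and it gives $\sum_{y\in Q}\chi(y)x_y^q=0$. Summing over all components proves \eqref{eq:powers}.
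\end{proof}

Lemma~\ref{lem:hubs} alone does not provide condition (i), because deleting $M$ hubs only reduces the balls to size about $n/M$. To create the required gap, we arrange the hubs in layers. The following set-up is used both here and in Section~\ref{sec:logic}.

Fix $r$ and let $R=4r^2$. Let $G$ and $H$ be graphs on $n$ vertices with $\wcol_R\le w$ and with at least $n-k$ common cards. Fix orders of $V(G)$ and $V(H)$ that witness the bound on $\wcol_R$. Let $M_0=1$, and let $M_1,\dots,M_h$ be integers with $M_j\ge2M_{j-1}$ and $M_h\le n$. Let $X^j$ be the rule that Lemma~\ref{lem:hubs} gives for $G$ and $H$, with radius $R$ and with $t_j=\lceil n/M_j\rceil\le2n/M_j$. Define the rules
\[
Y^j=X^1\cup\dots\cup X^j\qquad\text{and}\qquad L^j=Y^j\setminus Y^{j-1},
\]
where $Y^0$ is empty. We call $L^1,\dots,L^h$ the \emph{layers}. For $J\in\{G,H\}$ we have $|Y^j(J)|\le2M_j$, and for $j\ge1$,
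\begin{equation}
\label{eq:balls}
\text{every ball of radius $R$ in $J-Y^j(J)$ has at most $2b_Rn/M_j$ vertices.}
\end{equation}
Call a matched pair $(v,v')$ \emph{stable} if $X^j(G-v)=X^j(G)$ and $X^j(H-v')=X^j(H)$ for all $j$. In that case $v$ and $v'$ lie in no layer, and every isomorphism $G-v\to H-v'$ maps $L^j(G)$ onto $L^j(H)$ for all $j$. By Lemma~\ref{lem:hubs}(d),
\begin{equation}
\label{eq:stable}
\text{there are at least $n-k-36M_h$ stable pairs.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lfloor n/w^C\rfloor$ and let $H$ have at least $n-k$ cards in common with $G$. By Kelly's lemma we may assume that $k\ge1$. By \eqref{eq:apex}, at the cost of doubling $C$, we may assume that $w$ is an integer that bounds $\wcol_{4\ell^2}$ for both graphs. We still have $1\le k\le n/w^C$, and in particular $n\ge w^C$.

The numbers of copies and induced copies of graphs on at most $\ell$ vertices are linear combinations of homomorphism counts from such graphs~\cite[Chapter 5]{L12}. So it suffices to show that $\hom(F,G)=\hom(F,H)$ whenever $|V(F)|\le\ell$.

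Use the set-up above with $r=\ell$, $h=\ell+1$ and $M_j=(wM_{j-1})^{C_1}$. Here $C_1=C_1(\ell)$ is an integer chosen so large that
\[
\gamma_j:=2b_R/M_j\le(2wM_{j-1})^{-C_0(p,q,\ell)}\qquad\text{for all }p,q\le\ell.
\]
Then $M_h$ is a power of $w$ whose exponent depends only on $\ell$. By taking $C$ large we can therefore ensure that
\begin{equation}
\label{eq:large}
k+36M_h\le n/M_h.
\end{equation}

For a non-empty set $I\subseteq\{1,\dots,h\}$ and $J\in\{G,H\}$, let $J^I$ be obtained from $J$ by deleting the layers $L^i(J)$ with $i\in I$. The image of a homomorphism from $F$ misses at least one of the $\ell+1$ layers. By inclusion--exclusion,
\[
\hom(F,J)=\sum_{I\ne\emptyset}(-1)^{|I|+1}\hom(F,J^I).
\]
It remains to show that $\hom(F,G^I)=\hom(F,H^I)$ for each $I$.

Let $j=\min I$. We apply Lemma~\ref{lem:gap} to $G^I$ and $H^I$, with $Y_J=Y^{j-1}(J)$, $Z_J=V(J^I)\setminus Y_J$, $M=2M_{j-1}$ and $\gamma=\gamma_j$. Any stable pair shows that $|Z_G|=|Z_H|$, and this size is at least $n-2M_h\ge n/2$. As $J^I-Y_J$ is a subgraph of $J-Y^j(J)$, condition (i) follows from \eqref{eq:balls}. The stable pairs give condition (ii), by \eqref{eq:stable} and \eqref{eq:large}.

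Sort the homomorphisms $F\to J^I$ according to the set $U=\{u_1,\dots,u_p\}$ of vertices that are mapped into $Y_J$. Let $T_J$ be the set of homomorphisms $F[U]\to J[Y_J]$, viewed as $p$-tuples. Let $P_1,\dots,P_q$ be the components of $F-U$, where the neighbours of $u_i$ have colour $i$. These are $\ell$-patterns. The number of homomorphisms with this set $U$ is
\[
\sum_{y\in T_J}\prod_{i=1}^q\hom\bigl(P_i,(J^I)_y\bigr),
\]
which is the same for $J=G$ and $J=H$ by Lemma~\ref{lem:gap}. Summing over $U$ completes the proof.
\end{proof}

\section{Logical properties and graphs without long paths}
\label{sec:logic}

A pattern of unbounded size may meet every layer, so we can no longer afford to delete one. Instead, we find a layer that is far from most vertices, and use only the cards of those vertices. This gives a single correspondence between the hubs of $G$ and $H$ that works for all patterns at once.

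\begin{theorem}
\label{thm:structure}
For all $r,w\in\N$ there are $\eps>0$ and $M^*$ such that the following holds. Let $G$ and $H$ be graphs on $n\ge1/\eps$ vertices with at least $(1-\eps)n$ common cards, and suppose that $\wcol_{4r^2}(G)\le w$. Then there are sets $Y_G\subseteq V(G)$ and $Y_H\subseteq V(H)$ of the same size $p\le M^*$, with enumerations $y$ and $y'$, such that $y_i\mapsto y_i'$ is an isomorphism $G[Y_G]\to H[Y_H]$ and
\[
\hom(P,G_y)=\hom(P,H_{y'})\qquad\text{for every $r$-pattern }P.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:apex}, we may increase $w$ by one and assume that $w\ge2$ bounds $\wcol_{4r^2}$ for both graphs. Use the set-up of Section~\ref{sec:counts} with $k=\eps n$ and $h=20wb_R$. Choose $M_1,\dots,M_h$ in turn, so large that
\[
\gamma_j:=2b_R/M_j\le(2wM_{j-1})^{-C_0(p,q,r)}
\]
for all $p\le2M_{j-1}$ and $q\le2\cdot(2M_{j-1})!$. Put $M^*=2M_h$, and take $\eps$ so small that \eqref{eq:large} holds for all $n\ge1/\eps$.

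For any graph $J$, let $D^j(J)$ be the set of vertices of $J-Y^{j-1}(J)$ at distance at most $R$ from $L^j(J)$ in that graph. We first show that
\begin{equation}
\label{eq:near}
\sum_{j=1}^h|D^j(J)|\le2wb_Rn\qquad\text{for }J\in\{G,H\}.
\end{equation}
For $v\in D^j(J)$, take a shortest path from $v$ to $L^j(J)$ in $J-Y^{j-1}(J)$. Its last vertex $x$ is its only vertex in $Y^j(J)$. Let $u$ be its least vertex. If $u=x$, then $W_R(v)$ meets $L^j(J)$. As the layers are disjoint, this accounts for at most $wn$ pairs $(v,j)$. Otherwise $u\in W_R(x)$ and $v\in B_R(u;J-Y^j(J))$. For each $j$, this accounts for at most $|L^j(J)|\cdot w\cdot b_rt_j$ vertices $v$. By Lemma~\ref{lem:hubs}(c) and the disjointness of the layers,
\[
\sum_j|L^j(J)|\,wt_j\le\sum_z|W_R(z)|\le wn.
\]
So the sum in \eqref{eq:near} is at most $wn+wb_Rn$, as required.

By \eqref{eq:near} and the choice of $h$, we can fix $j$ with $|D^j(G)|+|D^j(H)|\le n/5$. Write $D=D^j$, and for $J\in\{G,H\}$ let
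\[
Y_J=Y^{j-1}(J)\qquad\text{and}\qquad Z_J=V(J)\setminus(Y_J\cup D(J)).
\]
We check the hypotheses of Lemma~\ref{lem:gap} with $M=2M_{j-1}$ and $\gamma=\gamma_j$. Certainly $|Z_J|\ge4n/5-2M_h\ge n/2$. For $v\in Z_J$, the ball $B_R(v;J-Y_J)$ misses $L^j(J)$, so (i) follows from \eqref{eq:balls}.

For (ii), let $(v,v')$ be a stable pair. If $v\in Z_G$, then $v$ lies on no path of length at most $R$ to $L^j(G)$ in $G-Y_G$, and so $D(G-v)=D(G)$. Otherwise $v\in D(G)$, and then $|D(G-v)|<|D(G)|$. The same holds for $v'$ in $H$. By \eqref{eq:stable} and \eqref{eq:large} there are more than $n/5$ stable pairs, so one of them lies in $Z_G\times Z_H$. This shows that $|D(G)|=|D(H)|$ and $|Z_G|=|Z_H|$. Since every stable pair has $|D(G-v)|=|D(H-v')|$, it follows that $v\in Z_G$ if and only if $v'\in Z_H$. When this happens, an isomorphism $G-v\to H-v'$ maps $Y_G$ onto $Y_H$ and $D(G)$ onto $D(H)$, and hence maps $Z_G\setminus\{v\}$ onto $Z_H\setminus\{v'\}$. At most $n/M_h\le\gamma_jn$ vertices of $Z_G$ are in no stable pair, so (ii) holds.

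Fix an enumeration $y$ of $Y_G$. For $J\in\{G,H\}$, let $T_J$ be the set of images of $y$ under isomorphisms $G[Y_G]\to J[Y_J]$, so that $|T_J|\le M!$. Suppose that no $y'\in T_H$ satisfies the conclusion. For each $y'\in T_H$, choose an $r$-pattern $P_{y'}$ with $\hom(P_{y'},G_y)\ne\hom(P_{y'},H_{y'})$, and define
\[
\Phi(K)=\prod_{y'\in T_H}\bigl(\hom(P_{y'},K)-\hom(P_{y'},H_{y'})\bigr)^2.
\]
This is a polynomial of degree at most $2\cdot M!$ in homomorphism counts of $r$-patterns. Applying Lemma~\ref{lem:gap} to each monomial gives
\[
\sum_{z\in T_G}\Phi(G_z)=\sum_{y'\in T_H}\Phi(H_{y'})=0.
\]
But $\Phi\ge0$ and $\Phi(G_y)>0$, which is a contradiction.
\end{proof}

The \emph{treedepth} of a graph is the least height, counted in vertices, of a rooted forest on its vertex set in which every edge of the graph joins a vertex to one of its ancestors. Every path in a graph of treedepth at most $q$ has fewer than $2^q$ vertices~\cite{NO12}. Grohe~\cite[Theorem 1.1]{G20} proved that two graphs $G$ and $H$ satisfy the same sentences of rank at most $q$ in first-order logic with counting if and only if $\hom(F,G)=\hom(F,H)$ for every graph $F$ of treedepth at most $q$.

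\begin{proof}[Proof of Theorem~\ref{thm:logic}]
Apply Theorem~\ref{thm:structure} with $r=2^q$, where $w$ is a bound for $\wcol_{4r^2}$ on $\mathcal C$. Let $F$ have treedepth at most $q$. Sort the homomorphisms $F\to G$ according to the set $U$ that is mapped into $Y_G$ and the restriction $g:F[U]\to G[Y_G]$. Give colour $i$ to each vertex of $F-U$ that has a neighbour in $g^{-1}(y_i)$. The number of homomorphisms with these $U$ and $g$ is $\prod_P\hom(P,G_y)$, where $P$ runs over the components of $F-U$. Each $P$ is an $r$-pattern. The same description holds in $H$, with $y'$ in place of $y$, so $\hom(F,G)=\hom(F,H)$. The result now follows from Grohe's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $G$ have no path on $d$ vertices. Take a depth-first search forest of $G$, and order the vertices so that ancestors come before descendants. The least vertex of any path in $G$ is an ancestor of all its other vertices, so $\wcol_R(G)\le d$ for every $R$. A graph $H$ that shares a card with $G$ has no path on $2d$ vertices. Apply Theorem~\ref{thm:structure} with $r=2d$ and $w=d$. All components of $G_y$ and $H_{y'}$ are then $r$-patterns.

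We have $\hom(P,K)=\sum_\pi\inj(P/\pi,K)$, where $\pi$ runs over the partitions of $V(P)$ into independent sets. Here $P/\pi$ is obtained by identifying each part to a single vertex, which receives all the colours of that part. Every such quotient of an $r$-pattern is an $r$-pattern. By induction on $|V(P)|$, we get $\inj(P,G_y)=\inj(P,H_{y'})$ for every $r$-pattern $P$.

Suppose that some $P$ occurs as a component a different number of times in $G_y$ and $H_{y'}$. Choose $P$ to maximise the total number of vertices, edges and occurrences of colours. Any other component into which $P$ maps injectively has a larger total, and so occurs equally often in both graphs. Hence $\inj(P,G_y)\ne\inj(P,H_{y'})$, which is a contradiction. So $G_y\cong H_{y'}$ as coloured graphs. Extending this isomorphism by $y_i\mapsto y_i'$ gives $G\cong H$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The linear bounds in Corollary~\ref{cor:classes} and in Theorems~\ref{thm:logic} and~\ref{thm:paths} have the best possible order. As observed in~\cite{GJKMST}, the graphs $K_{2,p}\sqcup K_{1,p}$ and $K_{2,p+1}\sqcup K_{1,p-1}$ have about half of their cards in common. They are planar, they have no long path, and their numbers of edges differ.

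Furthermore, no single $\eps$ works for all $d$ in Theorem~\ref{thm:paths}. For each even $r\ge4$, Ivanov~\cite{I26} constructs arbitrarily large non-isomorphic graphs with at least $(1-1/r-o(1))n$ common cards. These graphs have vertex covers whose size is bounded in terms of $r$, so their paths have bounded length. Theorem~\ref{thm:paths} shows that any sequence of examples with $(1-o(1))n$ common cards must contain arbitrarily long paths.

Conjecture~\ref{conj:GGS} remains open in general. By Theorem~\ref{thm:main}, large counterexamples must have $\wcol_r(G)\ge n^c$ for some $r$ and $c>0$ depending only on $F$. For triangles, Theorem~\ref{thm:cliques} leaves only the graphs with $\Omega_k(n^2)$ edges. For general $F$, a natural next case is that of bounded average degree. Our results do not cover it, since a subdivision of a dense graph has few edges but large weak colouring numbers.

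Finally, we have not tried to optimise the constants, and they deteriorate quickly as $F$ grows. It would be interesting to know whether there is one $\eps>0$ such that, for every $F$, the number of copies of $F$ in any sufficiently large planar graph can be reconstructed with $\eps n$ missing cards. For arbitrary graphs, a linear bound is open even when $F$ is a single edge~\cite[Problem 3.1]{GGS21}.

\end{document}
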